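\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\mad}{Mad}
\newcommand{\sey}{\mathcal{S}}
\newcommand{\sizeof}[1]{\lvert{#1}\rvert}

\title{A Short Proof of Tuza's Conjecture for Graphs with Maximum
  Average Degree less than $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Tuza conjectured that a graph with at most $k$ edge-disjoint
  triangles can be made triangle-free by deleting at most $2k$
  edges. Puleo proved this for graphs with maximum average degree less
  than $7$. We give a short, self-contained proof of his theorem. The
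  main idea is to postpone the choice of which edges to delete at a
  vertex until induction has made its neighborhood triangle-free. Since
  a triangle-free graph on six vertices has an independent set of size
  three, a minimal counterexample then has no vertex of degree $6$, and
  one discharging rule handles the vertices of degree $5$.
\end{abstract}

\section{Introduction}

How many edges must be removed from a graph $G$ to destroy all of its
triangles? Call a set of pairwise edge-disjoint triangles a
\emph{packing}, and call a set of edges meeting every triangle a
\emph{cover}. Write $\nu(G)$ for the largest size of a packing and
$\tau(G)$ for the smallest size of a cover. A cover needs a different
edge for each triangle of a packing, and the edges of a largest packing
form a cover, so $\nu(G) \le \tau(G) \le 3\nu(G)$. Tuza proposed that
the factor $3$ can be lowered to $2$, the ratio attained by $K_4$.

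\begin{conjecture}[Tuza's Conjecture~\cite{TuzaProc,Tuza}]
  Every graph $G$ satisfies $\tau(G) \le 2\nu(G)$.
\end{conjecture}

For general graphs, Haxell~\cite{Haxell} obtained the factor $66/23$.
Recent preprints of Yi~\cite{Yi}, Wang~\cite{Wang}, and
Vuong~\cite{Vuong} lower it to $63/22$, $165/59$, and $8/3$,
respectively. The conjecture itself has been proved for planar graphs by
Tuza~\cite{Tuza}, for graphs with no $K_{3,3}$-subdivision by
Krivelevich~\cite{Krivelevich}, and for $4$-colorable graphs by
Aparna~Lakshmanan, Bujt\'as, and Tuza~\cite{LBT}.

Our subject is the sparse case. The \emph{maximum average degree}
$\mad(G)$ is the largest value of $2\sizeof{E(H)}/\sizeof{V(H)}$ over
the nonempty subgraphs $H$ of $G$. We give a new proof of the following
theorem.

\begin{theorem}[Puleo~\cite{Puleo}]\label{thm:main}
  If $\mad(G) < 7$, then $\tau(G) \le 2\nu(G)$.
\end{theorem}

Puleo's proof introduces \emph{reducible sets}, develops a theory of weak
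K\"onig--Egerv\'ary graphs, and uses these to establish eight
restrictions on a minimal counterexample before discharging. Botler,
Fernandes, and Guti\'errez~\cite{BFG} extended his tools to graphs of
treewidth at most $6$. With computer assistance, Gupta~\cite{Gupta} used
them and Theorem~\ref{thm:main} to settle maximum degree $7$, and
Tsujimura~\cite{Tsujimura} used them to reach higher densities under
restrictions on the number of triangles through each edge. (Tsujimura
also reports a result of Kandasamy for maximum degree $10$, which we have
not seen.) We know of no earlier proof of Theorem~\ref{thm:main} other
than Puleo's.

The simplification comes from changing the order of two choices. A
reduction in~\cite{Puleo} first selects edges meeting all triangles at a
vertex $v$, and then applies induction to the rest of the graph. We apply
induction before selecting the edges incident to $v$. By that time the
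neighborhood of $v$ is triangle-free, so fewer edges are needed. This
eliminates vertices of degree $6$ altogether and makes weak
K\"onig--Egerv\'ary graphs unnecessary. The proof uses only two outside
facts:
\begin{itemize}
\item \emph{K\"onig's Theorem}~\cite{Konig}: in a bipartite graph, a
  largest matching and a smallest vertex cover have the same size.
\item \emph{Ramsey's Theorem for six vertices}: every graph on six
  vertices has a triangle or an independent set of size $3$.
\end{itemize}

Section~\ref{sec:main} gives the reduction and derives
Theorem~\ref{thm:main} from a list of four properties of a minimal
counterexample. Section~\ref{sec:consequences} records a by-product. The
four properties are proved in Sections~\ref{sec:low}
and~\ref{sec:subsume}.

\section{Definitions and Proof Summary}\label{sec:main}

Graphs are finite and simple. A \emph{$k$-vertex} is a vertex of degree
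$k$. We write $N[v] = N(v) \cup \{v\}$, and we call the induced subgraph
$L(v) = G[N(v)]$ the \emph{link} of $v$. The smallest size of a vertex
cover of $H$ is $\beta(H)$, and $K_n^-$ is $K_n$ with one edge deleted.
For a packing $\sey$, an \emph{$\sey$-edge} is an edge of one of its
triangles.

A graph $G$ is a \emph{minimal counterexample} if $\tau(G) > 2\nu(G)$ but
$\tau(G') \le 2\nu(G')$ for every proper subgraph $G'$. Every edge of
such a graph lies in a triangle, since deleting an edge that lies in no
triangle changes neither $\tau$ nor $\nu$.

\begin{lemma}\label{lem:reduce}
  Let $G$ be a minimal counterexample, let $V_0 \subseteq V(G)$ be
  nonempty, let $\sey$ be a packing in $G$, and let $X \subseteq E(G)$
  contain every $\sey$-edge with no endpoint in $V_0$. Then $G - X$ has
  a spanning subgraph $F$ such that $F - V_0$ is triangle-free and
  $\sizeof{X} + \tau(F) > 2\sizeof{\sey}$.
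\end{lemma}
\begin{proof}
  Let $G' = (G - X) - V_0$, let $Y$ be a smallest cover of $G'$, and let
  $F = G - X - Y$. Then $F - V_0 = G' - Y$ is triangle-free, and
  $\tau(G) \le \sizeof{X} + \tau(G') + \tau(F)$. No $\sey$-edge lies in
  $G'$, so $\nu(G) \ge \nu(G') + \sizeof{\sey}$. As $G'$ is a proper
  subgraph of $G$,
  \[ \sizeof{X} + \tau(F) \ge \tau(G) - \tau(G') > 2\nu(G) - 2\nu(G')
     \ge 2\sizeof{\sey}. \qedhere \]
\end{proof}

We use the lemma in two forms. The first is Puleo's reduction
\cite[Lemma~2.2]{Puleo}. The second strengthens his reduction by a
matching in a link \cite[Lemma~4.4]{Puleo}; what is added is that the
subgraph $R$ is triangle-free.

\begin{corollary}\label{cor:reduce}
  Let $G$ be a minimal counterexample.
  \begin{enumerate}[(i)]
  \item If $V_0$, $\sey$, and $X$ are as in Lemma~\ref{lem:reduce}, and
    $X$ meets every triangle containing a vertex of $V_0$, then
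    $\sizeof{X} > 2\sizeof{\sey}$.
  \item Let $V_0$ be a nonempty independent set. For each $v \in V_0$
    let $M_v$ be a matching in $L(v)$, with no edge in two of these
    matchings, and let $M$ be their union. Then for some $v \in V_0$,
    the graph $L(v) - M$ has a triangle-free spanning subgraph $R$ with
    $\beta(R) > \sizeof{M_v}$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  In (i), the graph $F$ given by Lemma~\ref{lem:reduce} has no triangle
  at all, so $\tau(F) = 0$.

  For (ii), apply the lemma with $X = M$ and the packing
  $\sey = \{vxy : v \in V_0,\ xy \in M_v\}$. Since
  $\sizeof{\sey} = \sizeof{M}$, we obtain $\tau(F) > \sizeof{M}$. For
  $v \in V_0$, let $R_v$ be the subgraph of $F$ induced by $N_G(v)$. It
  lies in $F - V_0$, so it is a triangle-free spanning subgraph of
  $L(v) - M$. Each triangle of $F$ consists of some $v \in V_0$ and an
  edge of $R_v$. Hence the edges joining each $v \in V_0$ to a smallest
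  vertex cover of $R_v$ form a cover of $F$, and
  \[ \sum_{v \in V_0} \beta(R_v) \ge \tau(F) > \sum_{v \in V_0}
     \sizeof{M_v}. \qedhere \]
\end{proof}

\begin{definition}[Puleo~\cite{Puleo}]
  A neighbor $u$ of $v$ \emph{subsumes} $v$ when $N[v] \subseteq N[u]$.
\end{definition}

The next lemma lists everything we need to know about a minimal
counterexample.

\begin{lemma}\label{lem:structure}
  Every minimal counterexample has the following properties.
  \begin{enumerate}[(a)]
  \item Every vertex of degree at most $6$ has degree exactly $5$, and
    its link is $K_5$ or $K_5^-$. (Proposition~\ref{prop:low})
  \item No two $5$-vertices are adjacent. (Lemma~\ref{lem:neighbor})
  \item If $u$ subsumes a $5$-vertex $v$, then $d(u) \ge 8$; if also
    $L(v) \cong K_5^-$, then $d(u) \ge 9$. (Lemma~\ref{lem:neighbor})
  \item Two distinct $5$-vertices have at most three common
    neighbors. (Lemma~\ref{lem:common})
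  \end{enumerate}
\end{lemma}

The absence of $6$-vertices is the important gain. The other assertions
about $5$-vertices in (a)--(c) appear in \cite[Lemma~2.7]{Puleo}, with (c)
in a slightly stronger form, and (d) is contained in
\cite[Lemma~3.3]{BFG}. We prove all four parts from scratch. Granting
them for now, we finish the argument with a variant of Puleo's rule for
$5$-vertices.

\begin{lemma}\label{lem:discharge}
  Every minimal counterexample has average degree at least $7$.
\end{lemma}
\begin{proof}
  Start with charge $d(v)$ on each vertex $v$, and apply one rule:
  \begin{itemize}
  \item Each $5$-vertex collects total charge $2$, in equal shares, from
    the vertices that subsume it.
  \end{itemize}
  By (a), a $5$-vertex either has link $K_5$ and takes $2/5$ from each
  of five vertices, or has link $K_5^-$ and takes $2/3$ from each of
  three. By (b) it gives nothing away, so it ends with charge $7$.

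  Any other vertex $u$ has degree $d \ge 7$, by (a). Let $k$ be the
  number of $5$-vertices that $u$ subsumes. If $k = 0$, then $u$ keeps
  its charge, so assume $k \ge 1$. By (c), $d \ge 8$.

  We claim that $k \le d - 6$. This is clear if $k = 1$. Otherwise, let
  $u$ subsume distinct $5$-vertices $v$ and $v'$. The sets
  $N(v) - \{u\}$ and $N(v') - \{u\}$ are subsets of $N(u)$ of size $4$,
  and by (d) they share at most two vertices. Their union therefore
  contains at least six neighbors of $u$, and by (b) none of these is a
  $5$-vertex. This proves the claim.

  If $d = 8$, then by (c) each share taken from $u$ is $2/5$, so $u$
  retains at least $8 - 4/5 > 7$. If $d \ge 9$, then $u$ retains at
  least $d - \frac23(d-6) = d/3 + 4 \ge 7$. Thus every vertex ends with
  charge at least $7$, while the total charge is still the sum of the
  degrees.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
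  If $\tau(G) > 2\nu(G)$, then some subgraph of $G$ is a minimal
  counterexample. By Lemma~\ref{lem:discharge}, $\mad(G) \ge 7$.
\end{proof}

\section{Consequences}\label{sec:consequences}

Part (a) of Lemma~\ref{lem:structure} alone gives a sufficient condition
that needs no discharging. A graph is \emph{$6$-degenerate} if each of
its nonempty subgraphs has a vertex of degree at most $6$.

\begin{corollary}\label{cor:degenerate}
  If $G$ is $6$-degenerate and has no subgraph isomorphic to $K_6^-$,
  then $\tau(G) \le 2\nu(G)$.
\end{corollary}
\begin{proof}
  Otherwise $G$ contains a minimal counterexample, which has a vertex
  $v$ of degree at most $6$. By Lemma~\ref{lem:structure}(a), $v$ and its
  neighbors there induce $K_6$ or $K_6^-$.
\end{proof}

Corollary~\ref{cor:degenerate} includes Tuza's theorem on planar graphs.
Its hypothesis also allows average degrees arbitrarily close to $12$, so
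it is not a special case of Theorem~\ref{thm:main}.

\section{Low-Degree Vertices}\label{sec:low}

Deleting the edges of a $4$-cycle from $K_5$ leaves the \emph{bowtie},
which consists of two triangles sharing one vertex. These two triangles
are its only cycles.

\begin{proposition}\label{prop:low}
  If $v$ is a vertex of a minimal counterexample and $d(v) \le 6$, then
  $d(v) = 5$ and $L(v)$ is $K_5$ or $K_5^-$.
\end{proposition}
\begin{proof}
  Let $H = L(v)$, and let $M$ be any maximum matching in $H$. By
  Corollary~\ref{cor:reduce}(ii) with $V_0 = \{v\}$, the graph $H - M$
  has a triangle-free spanning subgraph $R$ with
  $\beta(R) > \sizeof{M}$. No matching in $R$ is larger than $M$, so by
  K\"onig's Theorem $R$ has an odd cycle. As $R$ is triangle-free and
  has at most six vertices, this cycle has length $5$. Thus
  \begin{equation}\label{eq:five}
    \text{$H - M$ contains a $5$-cycle, for every maximum matching $M$
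      in $H$.}
  \end{equation}
  In particular $d(v) \ge 5$. Fix a $5$-cycle $C$ in $H$.

  Suppose that $d(v) = 6$, and let $w$ be the vertex of $H$ outside $C$.
  The edge $vw$ lies in a triangle, so $w$ has a neighbor on $C$, and
  hence $H$ has a perfect matching. Now $\sizeof{M} = 3$ and
  $\beta(R) \ge 4$. The six-vertex graph $R$ therefore has neither a
  triangle nor an independent set of size $3$, contradicting Ramsey's
  Theorem.

  Hence $d(v) = 5$, and any two disjoint edges of $H$ form a maximum
  matching. Each vertex of $H$ is covered by such a matching in $C$, and
  by \eqref{eq:five} it still has two neighbors in $H$ after that
  matching is deleted. Thus $H$ has minimum degree at least $3$, so its
  non-edges are pairwise disjoint. If there were two non-edges $ab$ and
  $cd$, then deleting the matching $\{ac, bd\}$ from $H$ would leave a
  bowtie, contradicting \eqref{eq:five}.
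\end{proof}

\section{Subsumption and Related Bounds}\label{sec:subsume}

The next lemma proves parts (b) and (c) of Lemma~\ref{lem:structure}. The
packings and covers in its proof are adapted from
\cite[Lemma~7.5]{Puleo}.

\begin{lemma}\label{lem:neighbor}
  Let $v$ be a $5$-vertex of a minimal counterexample $G$, and let $u$
  be a neighbor of $v$. Then $d(u) \ge 6$. If $u$ subsumes $v$, then
  $d(u) \ge 8$ when $L(v) \cong K_5$, and $d(u) \ge 9$ when
  $L(v) \cong K_5^-$.
\end{lemma}
\begin{proof}
  By Proposition~\ref{prop:low}, the six vertices of $N[v]$ span at most
  one non-edge. Split them into pairs $\{a,a'\}$, $\{b,b'\}$,
  $\{c,c'\}$ so that the non-edge, if there is one, is one of the
  pairs. For any such splitting,
  \[ \sey = \{abc,\ ab'c',\ a'bc',\ a'b'c\} \]
  is a packing in $G$ that uses no edge inside a pair.

  Let $W = N(v) - \{u\}$, let $Z = N(u) - N[v]$, and let
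  $m = \sizeof{E(G[W])}$, so that $m \le 6$. Define
  \[ X_0 = E(G[W]) \cup \{uv\}, \qquad
     X_1 = X_0 \cup \{uz : z \in Z\}. \]
  We will apply Corollary~\ref{cor:reduce}(i) with $V_0 = \{u,v\}$. The
  set $X_0$ contains every $\sey$-edge with no endpoint in $V_0$. A
  triangle that contains $u$ or $v$ and has no edge in $X_0$ must have
  the form
  \begin{equation}\label{eq:form}
    uzx, \qquad \text{with $z \in Z$ and $x \in W \cup Z$.}
  \end{equation}
  Thus $X_1$ meets every triangle containing $u$ or $v$, and the
  corollary gives $m + 1 + \sizeof{Z} > 8$. Hence $\sizeof{Z} \ge 2$.
  Since $u$ also has at least four neighbors in $N[v]$, we have
  $d(u) \ge 6$.

  Now let $u$ subsume $v$, so that $d(u) = 5 + \sizeof{Z}$. If
  $L(v) \cong K_5$, then $m = 6$, and we put $U = \emptyset$. If
  $L(v) \cong K_5^-$, then its non-edge lies in $W$ and $m = 5$; we let
  $U$ consist of the two ends of the non-edge. In both cases
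  $X_0 \cup \{uw : w \in U\}$ has at most $8$ edges, so by the corollary
  it misses some triangle containing $u$ or $v$. This triangle has the
  form \eqref{eq:form}, with $x \notin U$.

  If $x \in W$, choose the splitting of $N[v]$ so that $\{u,x\}$ is one
  of the pairs; this is possible because $u, x \notin U$. Whether
  $x \in W$ or $x \in Z$, the set $\sey \cup \{uzx\}$ is then a packing
  of five triangles. Applying the corollary to this packing and
  $X_1 \cup \{zx\}$ gives $m + 2 + \sizeof{Z} > 10$. Therefore
  $d(u) = 5 + \sizeof{Z} \ge 14 - m$, as required.
\end{proof}

\begin{lemma}\label{lem:common}
  Two distinct $5$-vertices of a minimal counterexample have at most
  three common neighbors.
\end{lemma}
\begin{proof}
  Suppose that distinct $5$-vertices $v$ and $v'$ have four common
  neighbors. By Lemma~\ref{lem:neighbor}, $\{v,v'\}$ is independent. By
  Proposition~\ref{prop:low}, the four common neighbors induce $K_4$ or
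  $K_4^-$, so they span a $4$-cycle. Split its edge set $M$ into two
  matchings $M_v$ and $M_{v'}$ of size $2$.

  Each of $L(v) - M$ and $L(v') - M$ is a subgraph of a bowtie. Any
  triangle-free spanning subgraph of either one is therefore a forest on
  five vertices, and the smaller side of a bipartition of this forest is
  a vertex cover of size at most $2$. This contradicts
  Corollary~\ref{cor:reduce}(ii).
\end{proof}

All four parts of Lemma~\ref{lem:structure} are now established, and with
them Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{LBT} S.~Aparna~Lakshmanan, Cs.~Bujt\'as, Zs.~Tuza, Small edge
  sets meeting all triangles of a graph, \emph{Graphs Combin.} 28 (2012)
  381--392.

\bibitem{BFG} F.~Botler, C.~G.~Fernandes, J.~Guti\'errez, On Tuza's
  conjecture for triangulations and graphs with small treewidth,
  \emph{Discrete Math.} 344 (2021) 112281; arXiv:2002.07925.

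\bibitem{Gupta} A.~Gupta, Tuza's conjecture for graphs of maximum degree
  at most seven, arXiv:2608.06538 (2026).

\bibitem{Haxell} P.~E.~Haxell, Packing and covering triangles in graphs,
  \emph{Discrete Math.} 195 (1999) 251--254.

\bibitem{Konig} D.~K\"onig, Gr\'afok \'es m\'atrixok, \emph{Mat. Fiz.
  Lapok} 38 (1931) 116--119.

\bibitem{Krivelevich} M.~Krivelevich, On a conjecture of Tuza about
  packing and covering of triangles, \emph{Discrete Math.} 142 (1995)
  281--286.

\bibitem{Puleo} G.~J.~Puleo, Tuza's Conjecture for graphs with maximum
  average degree less than $7$, \emph{European J. Combin.} 49 (2015)
  134--152; arXiv:1308.2211.

\bibitem{Tsujimura} Y.~Tsujimura, Triangle-overlap cores and density
  bounds for Tuza's conjecture, arXiv:2611.11128 (2026).

\bibitem{TuzaProc} Zs.~Tuza, Conjecture, in: \emph{Finite and Infinite
  Sets} (Eger, 1981), Colloq. Math. Soc. J\'anos Bolyai 37,
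  North-Holland, 1984, p.~888.

\bibitem{Tuza} Zs.~Tuza, A conjecture on triangles of graphs,
  \emph{Graphs Combin.} 6 (1990) 373--380.

\bibitem{Vuong} Nguyen Minh Vuong, A third of the way from 3 to 2: An
  improved upper bound for Tuza's conjecture, arXiv:2612.12882 (2026).

\bibitem{Wang} S.~Wang, A bound below 2.8 for Tuza's conjecture,
  arXiv:2609.13831 (2026).

\bibitem{Yi} L.~Yi, An improved upper bound for Tuza's conjecture via
  2-colorable triangle families, arXiv:2608.23010 (2026).

\end{thebibliography}
\end{document}
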